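# Counting Clifford+T operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The T-count of an $n$-qubit Clifford+T operator is the least number of T gates in a circuit computing it. We determine asymptotically how many operators have T-count $t$. For $t=o(2^{n/2})$, their number modulo the Clifford group is equivalent to $4^{nt}D_t/(t!\,2^{\binom t2})$, where $D_t$ counts labelled acyclic digraphs. For fixed $n$, it grows exponentially in $t$, at a rate equivalent to $4^n/1.488\ldots$ for large $n$. The main step is a uniqueness theorem: under an explicit linear condition, an optimal circuit is determined by its operator up to commutations. As a consequence, a question of Gosset, Kliuchnikov, Mosca and Russo on computing the T-count has a positive answer for almost all operators in the above range.

## 1. Introduction

Fix a number $n$ of qubits. The *Clifford group* $\mathcal C_n$ is the finite group generated by the Hadamard, phase and CNOT gates. Adding the gate $T=\mathrm{diag}(1,e^{i\pi/4})$ yields the infinite *Clifford+T group* $\mathcal J_n$. We regard operators up to a global phase, and circuits have no ancillas. In fault-tolerant computation the T gates dominate the cost, so the size of $U\in\mathcal J_n$ is measured by its *T-count* $\tau(U)$, the least number of T gates in a circuit for $U$.

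This paper is about the following question:

> How many operators have T-count $t$, and what do their optimal circuits look like?

The T-count is constant on each coset $U\mathcal C_n$. Let $N_n(t)$ be the number of cosets of T-count $t$, so that the number of operators is $|\mathcal C_n|\,N_n(t)$. There are two natural regimes.

- The number of qubits is large and $t$ is moderate. We then ask for an equivalent of $N_n(t)$.
- The number of qubits is fixed and $t\to\infty$. We then ask for the growth rate $\lambda_n=\lim_t N_n(t)^{1/t}$.

Up to a Clifford factor, a circuit with $t$ T gates is a product of $t$ rotations $R_P=e^{-i\pi P/8}$ about Pauli operators. This gives $N_n(t)\le(4^n-1)^t$. The difficulty is that many products coincide. Rotations about commuting operators commute, and $R_P^2$ is Clifford. There are also less visible relations. For instance,
$$R_{I\otimes Z}\,R_{Z\otimes Z}\quad\text{commutes with}\quad R_{I\otimes X}\,R_{Z\otimes X}^{-1},\tag{1.1}$$
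because the two products act on complementary eigenspaces of $Z\otimes I$. See [3] for the relations on two qubits. A lower bound on $N_n(t)$ has to control all relations at once.

For one qubit, the normal form of Matsumoto and Amano [12, 5] gives $N_1(t)=3\cdot2^{t-1}$ for $t\geq1$. Gosset, Kliuchnikov, Mosca and Russo [8] showed that the T-count of a one-qubit operator can be read from the denominators of its entries in the Pauli basis, and that this fails for the Toffoli gate. Their general algorithm stores tables of size exactly $N_n(t)$. They asked whether the T-count can be computed in time polynomial in $2^n$ and $t$, and Mosca and Mukhopadhyay [14] proposed a heuristic with this complexity. On two qubits, an optimal normal form is known for the different gate set Clifford+CS [7], while optimal Clifford+T circuits have been tabulated for small $t$ [6]. For arbitrary $n$, the closest result is that of Kliuchnikov [11], who counted the operators of T-depth one, that is, the products of independent commuting rotations. To our knowledge, neither regime above has been settled before.

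We treat both. Let $D_t$ be the number of acyclic digraphs on $t$ labelled vertices, and let $\xi=1.488\ldots$ be the smallest zero of $\sum_k(-z)^k/(k!\,2^{\binom k2})$. We prove that
$$N_n(t)=\frac{4^{nt}D_t}{t!\,2^{\binom t2}}\Bigl(1+O(t^44^{-n})\Bigr)\quad\text{for }1\le t\le2^{n/2},\qquad\qquad
\lambda_n=\frac{4^n}{\xi}\Bigl(1+O(n^22^{-n/3})\Bigr).$$
All implied constants in this paper are absolute, unless a parameter has been declared fixed.

The reason is that only commutations matter at first order. We give an explicit condition under which a product of rotations is optimal, and is the only optimal product up to commutations. The condition contains Kliuchnikov's case. For $t=o(2^{n/2})$ it holds for almost all operators. Their optimal circuits can be found in time polynomial in $2^n$ and $t$, and the sizes of their layers are asymptotically a Markov chain.

Section 2 introduces a partially commutative monoid of rotations, and Section 3 counts its elements. The uniqueness theorem is proved in Section 4. The counting results, the Markov chain and the algorithm are derived in Section 5. Section 6 gives numerical values, and Section 7 lists what remains open.

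## 2. Clifford+T operators and traces

### 2.1. Pauli rotations

Let $V_n=\mathbb F_2^{2n}$, with its standard symplectic form $\langle\cdot,\cdot\rangle$. The tensor products of $I,X,Y,Z$ are indexed as $(P_u)_{u\in V_n}$, in such a way that $P_uP_a$ is proportional to $P_{u+a}$ and $P_uP_a=(-1)^{\langle u,a\rangle}P_aP_u$. A Clifford operator permutes the $P_u$ up to signs, according to a symplectic automorphism of $V_n$. Every symplectic automorphism arises in this way. A *Lagrangian* is a subspace $W$ with $W^\perp=W$.

Put $\Sigma_n=V_n\setminus\{0\}$ and $R_a=e^{-i\pi P_a/8}$ for $a\in\Sigma_n$. For a word $v=v_1\dots v_t$ over $\Sigma_n$, put
$$R(v)=R_{v_t}\cdots R_{v_1},$$
so that the first letter acts first. We call $v$ a *decomposition* of $U$ if $U\in R(v)\mathcal C_n$. By [8, Proposition 1], every $U\in\mathcal J_n$ has a decomposition of length $\tau(U)$. There is no shorter one, since each $R_a$ is conjugate to a T gate by a Clifford operator. Decompositions of length $\tau(U)$ are called *optimal*.

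Choose a representative in each coset of $\mathcal C_n$. Cutting an optimal circuit writes any operator of T-count $s+t$ as $U_1U_2$, where $U_1$ is a chosen representative of T-count $s$ and $\tau(U_2)=t$. Hence $N_n(s+t)\le N_n(s)N_n(t)$. So the limit $\lambda_n$ exists, and
$$N_n(t)\ge\lambda_n^t\quad\text{for all }t.\tag{2.1}$$

### 2.2. The trace monoid

Two words are *equivalent*, written $v\sim w$, if they differ by exchanges of adjacent orthogonal letters. The equivalence classes are called *traces*. Equivalent words give the same operator, a fact commonly used in circuit optimization [17].

Order the alphabet, and call a word *normal* if it is lexicographically least in its class. Every factor of a normal word is normal. Let $M_n(t)$ be the number of traces of length $t$, which is also the number of normal words of length $t$. Then
$$N_n(t)\le M_n(t),\qquad M_n(s+t)\le M_n(s)M_n(t).\tag{2.2}$$

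**Running example for $n=1$.** The three letters $X,Y,Z$ anticommute pairwise, so $M_1(t)=3^t$, whereas $N_1(t)=3\cdot2^{t-1}$. The first inequality in (2.2) becomes accurate only for large $n$.

## 3. Combinatorics of traces

### 3.1. The Möbius polynomial and acyclic digraphs

A *clique* is a set of pairwise orthogonal letters. Let $\gamma_k$ be the number of cliques of size $k$. The formula of Cartier and Foata [4] states that
$$\sum_{t\ge0}M_n(t)x^t=\frac1{H_n(x)},\qquad\text{where }H_n(x)=\sum_{k\ge0}\gamma_k(-x)^k$$
is the *Möbius polynomial*. We compare it with the entire function
$$F(z)=\sum_{k\ge0}\phi_k(-z)^k,\qquad \phi_k=\frac1{k!\,2^{\binom k2}}.$$
Robinson [15] and Stanley [16] proved that
$$\frac1{F(z)}=\sum_{t\ge0}d_tz^t,\qquad\text{with } d_t=\phi_tD_t.$$
The same function governs the growth of the trace monoid of a random graph [10, §10]. The next lemma is classical, and we include its short proof.

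**Lemma 3.1.** *The function $F$ has exactly one zero $\xi$ in the disc $|z|\le2$. It is simple and lies in $(1,2)$.*

*Proof.* The first four terms of $F$ form the cubic $Q(z)=-((z-4)^3+16)/48$. One root of $Q$ lies in $(1.48,1.49)$, and the other two have real part greater than $5.25$. On $|z|=2$ we get $|Q|>0.51\cdot3.25^2/48>0.11$, while $|F-Q|<0.011$. Rouché's theorem gives exactly one zero, counted with multiplicity. Finally $F(1)>0>F(2)$. ∎

**Lemma 3.2.** *We have $\sum_{k\ge0}2^k\,|4^{-nk}\gamma_k-\phi_k|=O(4^{-n})$.*

*Proof.* The number of linearly independent cliques of size $k$ is
$$\frac1{k!}\prod_{i<k}(2^{2n-i}-2^i)=4^{nk}\phi_k\prod_{i<k}(1-4^{i-n}).$$
The last product lies in $[0,1]$ and differs from $1$ by at most $4^{k-n}$. The resulting error is at most $4^{-n}\sum_k8^k\phi_k$.

A dependent clique consists of an independent clique of some size $r\le n$ and of $s\ge1$ further vectors in its span. There are at most $4^{nr}\phi_r\,2^{rs}/s!$ such cliques. Their total contribution is at most
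$$\sum_{r\le n}2^r\phi_r\bigl(\exp(2^{r+1}4^{-n})-1\bigr)\le4^{1-n}\sum_r4^r\phi_r.\qquad∎$$

### 3.2. The smallest root

**Proposition 3.3.** *For large $n$ there is a number $\mu_n=4^n\xi^{-1}(1+O(4^{-n}))$, with $\mu_n\ge 4^n/2$, such that:*

1. *$\mu_n^t\le M_n(t)=O(\mu_n^t)$ for all $t\ge0$;*
2. *$M_n(t)=4^{nt}d_t\,(1+O(t4^{-n}))$ for $1\le t\le4^n$;*
3. *for fixed $i$, we have $M_n(t-i)/M_n(t)\sim(\xi4^{-n})^i$ when $n$ and $t$ both tend to infinity.*

*Proof.* Put $F_n(z)=H_n(4^{-n}z)$. By Lemma 3.2, $F_n-F=O(4^{-n})$ on $|z|\le2$. For large $n$, Rouché's theorem shows that $F_n$ has exactly one zero $\xi_n$ in this disc, which is simple and therefore real. Since $|F(z)|/|z-\xi|$ is bounded below on the disc, $\xi_n=\xi+O(4^{-n})$. Cauchy's estimates then give $F_n'(\xi_n)=F'(\xi)+O(4^{-n})$.

By the residue theorem,
$$4^{-nt}M_n(t)=\kappa_n\xi_n^{-t}+\frac1{2\pi i}\oint_{|z|=2}\frac{dz}{z^{t+1}F_n(z)},\qquad\kappa_n=\frac{-1}{\xi_nF_n'(\xi_n)}.$$
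The same formula holds for $d_t$, with $F$, $\xi$ and $\kappa=-1/(\xi F'(\xi))$. Both integrals are $O(2^{-t})$, and they differ by $O(4^{-n}2^{-t})$.

Put $\mu_n=4^n/\xi_n$. Point 3 and the upper bound in point 1 follow. Moreover $M_n(t)^{1/t}\to\mu_n$, so submultiplicativity gives the lower bound in point 1. For point 2, subtract the two formulas. The difference is $O(t4^{-n}\xi^{-t})$, and $d_t\xi^t$ is bounded below, being a positive sequence with the nonzero limit $\kappa$. ∎

Point 1 allows us to count normal words by cutting them into factors, at the cost of a constant. A dominant simple root of the Möbius polynomial is used in a similar way in [2] for traces and in [1] for braids, to show that uniform distributions are asymptotically multiplicative.

## 4. Uniqueness of optimal decompositions

We first work with states on $r$ qubits and write $V=V_r$. Later $r$ will be $n$ or $2n$. States are unit vectors up to a phase.

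### 4.1. Residues

For a state $\psi$, put $e_\psi(u)=\psi^*P_u\psi$. We say that $\psi$ *has level $\ell$* if
$$\sqrt2^{\,\ell}\,e_\psi(u)=p(u)+q(u)\sqrt2\qquad\text{for all }u\in V,$$
with integers $p(u)$ and $q(u)$. The *residues* of $\psi$ at level $\ell$ are the functions $\alpha=p\bmod2$ and $\beta=q\bmod2$ from $V$ to $\mathbb F_2$. The least level is the denominator exponent of [8], and parity arguments of this kind are standard for one qubit [5].

A state of level $\ell$ has every higher level, with $\alpha=0$. A stabilizer state has level $0$, with $\beta=0$ and $\alpha=\mathbf 1_W$ for a Lagrangian $W$. A Clifford operator preserves the level and permutes the residues by its symplectic automorphism.

The operator $R_a^*P_uR_a$ equals $P_u$ if $\langle u,a\rangle=0$, and $(P_u\pm P_{u+a})/\sqrt2$ otherwise. So if $\psi$ has residues $(\alpha,\beta)$ at level $\ell$, then $R_a\psi$ has level $\ell+1$, with residues
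$$(L_a\alpha,\;K_a\alpha+L_a\beta),\tag{4.1}$$
where
$$(L_af)(u)=\langle u,a\rangle\bigl(f(u)+f(u+a)\bigr),\qquad(K_af)(u)=\bigl(1+\langle u,a\rangle\bigr)f(u).$$
In particular, an operator of T-count $t$ sends stabilizer states to states of level $t$.

We say that $\psi$ is *of type $W$* at level $\ell$ if $\alpha$ is the indicator function of a coset of the Lagrangian $W$.

### 4.2. Tight words and separated words

Let $W$ be a Lagrangian. For $a\in V$, let $\bar a\in W^*$ be the restriction of $\langle a,\cdot\rangle$ to $W$. The map $a\mapsto\bar a$ identifies $V/W$ with $W^*$. Thus a coset of $W$ can be translated by an element of $W^*$.

For $a\notin W$, define the Lagrangian
$$W\cdot a=(W\cap a^\perp)\oplus\mathbb F_2a.$$
This is the usual update of a stabilizer group under a measurement [9]. For $\delta\in W^*$, let $\delta\cdot a$ be the form on $W\cdot a$ that agrees with $\delta$ on $W\cap a^\perp$ and vanishes at $a$. The map $\delta\mapsto\delta\cdot a$ is linear, with kernel $\{0,\bar a\}$.

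**Definition 4.1.** A word $v=v_1\dots v_t$ is *tight from* a Lagrangian $W_0$ if, successively, $v_i\notin W_{i-1}$, where $W_i=W_{i-1}\cdot v_i$.

In that case each $x\in W_t$ has a unique *history* $x_0,\dots,x_t=x$, defined by
$$x_{i-1}\in W_{i-1}\cap v_i^\perp,\qquad x_i=x_{i-1}+\varepsilon_iv_i,\qquad\varepsilon_i\in\mathbb F_2.$$
The linear forms $\delta_j:x\mapsto\varepsilon_j$ on $W_t$ are the *coordinates* of $v$. The word is *separated from $W_0$* if it is tight and its $t$ coordinates are nonzero and pairwise distinct.

The definition shows that $\delta_j(v_t)=1$ exactly when $j=t$. It also shows that, if $x\in W_t$ satisfies $\delta_j(x)=1$ for $j=k$ only, then
$$x+v_k\in W_0,\qquad x+v_k\perp v_1,\dots,v_k,\qquad x\perp v_{k+1},\dots,v_t.\tag{4.2}$$

**Lemma 4.2.** *The word $va$ is separated from $W_0$ if and only if $v$ is separated from $W_0$ and $\bar a\in W_t^*$ differs from $0$, from every $\delta_j$, and from every $\delta_j+\delta_k$.*

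*Proof.* The word $va$ is tight when $v$ is tight and $\bar a\ne0$. Its coordinates are then the forms $\delta_j\cdot a$, together with the form $\eta$ that vanishes on $W_t\cap a^\perp$ and equals $1$ at $a$. The form $\eta$ is nonzero. It differs from the others, which vanish at $a$. The claim follows since $\delta\mapsto\delta\cdot a$ has kernel $\{0,\bar a\}$. ∎

### 4.3. Reading a word from its residues

The residue $\alpha$ retains only a coset of $W_t$, which is too little to identify the word. The coordinates are visible in $\beta$.

**Lemma 4.3.** *Let $\psi$ be of type $W_0$ at level $\ell$, with residues $(\alpha_0,\beta_0)$. Let $v$ be a word of length $t$, and let $(\alpha,\beta)$ be the residues of $R(v)\psi$ at level $\ell+t$.*

*If $v$ is not tight from $W_0$, then $\alpha=0$. If it is tight, then $\alpha=\mathbf 1_A$ for a coset $A$ of $W_t$, and*
$$\beta=L_{v_t}\cdots L_{v_1}\beta_0+\beta_1+\dots+\beta_t,\tag{4.3}$$
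*where $\beta_j$ is supported in $A+\delta_j$, and $\beta_j\ne0$ whenever $\delta_j\ne0$.*

*Proof.* Consider one step, with $\alpha=\mathbf 1_A$ for a coset $A$ of $W$, and a letter $a$. If $a\in W$, then $L_a\mathbf 1_A=0$, and $\alpha$ remains zero afterwards. Assume $a\notin W$. For a coset $B$ of a subspace of $W$, put
$$B\cdot a=\{u\in B+\mathbb F_2a:\ \langle u,a\rangle=1\}.$$
We use four facts.

(a) The operator $L_a$ sends functions supported in $B$ to functions supported in $B\cdot a$. This is immediate.

(b) Suppose $B$ is a coset of $E\subseteq W$ and $\bar a$ is not identically zero on $E$. Then $B\cdot a$ is a coset of $(E\cap a^\perp)\oplus\mathbb F_2a$. Moreover $L_a\mathbf 1_B=\mathbf 1_{B\cdot a}$, because $B$ and $B+a$ are disjoint.

(c) For $\delta\in W^*$, we have $(A+\delta)\cdot a=A\cdot a+\delta\cdot a$. Indeed, choose $w\in W$ with $\langle w,a\rangle=1$. Adding $w$ if necessary, we may represent $\delta$ by a vector orthogonal to $a$. Translation by this vector commutes with the operation $\cdot\,a$, and the same vector represents $\delta\cdot a$.

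(d) The function $K_a\mathbf 1_A$ is the indicator of $A\cap a^\perp$, which is a coset of $W\cap a^\perp=\ker\eta$. This coset lies in $A\cdot a+\eta$, since translation by $w$ sends it into $A\cdot a$ and $w$ represents $\eta$.

Fact (b) with $E=W$ gives the statement on $\alpha$. Iterating (4.1) gives (4.3), with $\beta_j=L_{v_t}\cdots L_{v_{j+1}}K_{v_j}\alpha_{j-1}$, where $\alpha_{j-1}$ is the first residue after $j-1$ letters. Facts (d), (a) and (c) give the support of $\beta_j$.

Suppose that the final form $\delta_j$ is nonzero. Then, at each step after the $j$-th, the current value $\delta$ of this coordinate differs from $0$ and from $\bar a$. So $\bar a$ is not identically zero on $\ker\delta$. By (b), the indicator of a coset of $\ker\delta$ is sent to the indicator of a coset of $(\ker\delta\cap a^\perp)\oplus\mathbb F_2a=\ker(\delta\cdot a)$. Starting from (d), we conclude that $\beta_j\ne0$. ∎

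The first term of (4.3) is harmless in two situations. We call the pair $(\psi,v)$ *clean* if $\beta_0=0$, or if $v$ begins with a basis $x_1,\dots,x_r$ of a Lagrangian $\mathcal X$ such that $\mathcal X\cap W_0=0$.

**Lemma 4.4.** *Such a basis $x_1\dots x_r$ is separated from $W_0$. If $(\psi,v)$ is clean and $v$ is tight, then the first term of (4.3) is supported in $A$.*

*Proof.* Let $\mathcal X_i$ be the span of $x_1,\dots,x_i$. By induction, $W_i=\mathcal X_i\oplus(W_0\cap\mathcal X_i^\perp)$, and this space does not contain $x_{i+1}$. Hence the basis is tight, $W_r=\mathcal X$, and the coordinates form the dual basis.

Since the $x_i$ are pairwise orthogonal, every function in the image of $L_{x_r}\cdots L_{x_1}$ is supported in $\{u:\langle u,x_i\rangle=1\text{ for all }i\}$. This set is a single coset of $\mathcal X$, so it is the support of $\alpha_r$. Fact (a) applies to the remaining letters. The case $\beta_0=0$ is trivial. ∎

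In the next lemma, only one of the two words is assumed to be separated.

**Lemma 4.5.** *Let $\psi$ and $\psi'$ be of types $W_0$ and $W_0'$ at the same level. Let $v$ and $w$ be words of the same length $t\ge1$, such that $(\psi,v)$ and $(\psi',w)$ are clean and $R(v)\psi=R(w)\psi'$. If $v$ is separated from $W_0$, then there is an index $k$ such that*
$$v_t+w_k\in W_0',\qquad v_t+w_k\perp w_1,\dots,w_k,\qquad v_t\perp w_{k+1},\dots,w_t.$$

*Proof.* Let $(\alpha,\beta)$ be the residues of the common state. By Lemma 4.3 applied to $v$, we have $\alpha=\mathbf 1_A\ne0$. So $w$ is tight from $W_0'$, and it ends at the same Lagrangian $W_t$. Put
$$\Delta=\{\delta\in W_t^*\setminus\{0\}:\ \beta\text{ is not identically zero on }A+\delta\}.\tag{4.4}$$
Since $v$ is separated, Lemmas 4.3 and 4.4 show that $\Delta=\{\delta_1,\dots,\delta_t\}$, a set with $t$ elements.

The same lemmas show that $\Delta$ is contained in the list of the $t$ coordinates of $w$. Hence these coordinates are a permutation of $\delta_1,\dots,\delta_t$. Exactly one of them takes the value $1$ at $v_t$, and we apply (4.2) to $w$. ∎

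### 4.4. From states to operators

**Definition 4.6.** A *relation* of a word $v_1\dots v_t$ over $\Sigma_n$ is a nonzero $y\in\mathbb F_2^t$ with $\sum_iy_iv_i=0$. Its *boundary* is
$$\partial y=\Bigl\{j:\ \sum_{i>j}y_i\langle v_j,v_i\rangle=1\Bigr\}.$$
The word is *separated* if $|\partial y|\ge3$ for every relation $y$.

Exchanging two adjacent orthogonal letters only permutes the indices, so this is a property of the trace. It can be tested by linear algebra in time polynomial in $n$ and $t$. A word with linearly independent letters is separated.

Let $\Phi$ be the standard maximally entangled state on $2n$ qubits, and put $\psi_U=(U\otimes I)\Phi$. We write $V_{2n}=V_n\oplus V_n$ and identify $V_n$ with the first summand. If $C\in\mathcal C_n$ induces the automorphism $\sigma$, then $\psi_C$ is a stabilizer state with Lagrangian $\Gamma_C=\{(u,\sigma^{-1}u):u\in V_n\}$. Observe that $\Gamma_C\cap V_n=0$.

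**Lemma 4.7.** *For any $C\in\mathcal C_n$, a word is separated if and only if it is separated from $\Gamma_C$.*

*Proof.* Consider the following linear forms in $(u,\varepsilon)\in V_n\times\mathbb F_2^t$:
$$f_i(u,\varepsilon)=\langle u,v_i\rangle+\sum_{j<i}\varepsilon_j\langle v_j,v_i\rangle.$$
Suppose $v_1\dots v_{i-1}$ is tight from $\Gamma_C$. The histories of the elements of $W_{i-1}$ correspond to the solutions $(u,\varepsilon_1,\dots,\varepsilon_{i-1})$ of $f_1=\dots=f_{i-1}=0$, with $x_0=(u,\sigma^{-1}u)$. Under this correspondence, $f_i$ is the form $\bar v_i$.

Therefore $v$ is tight if and only if $f_1,\dots,f_t$ are linearly independent. In that case, $\sum_{j\in J}\delta_j=0$ if and only if $\sum_{j\in J}\varepsilon_j$ is a linear combination of the $f_i$. Now
$$\sum_iy_if_i=\Bigl\langle u,\sum_iy_iv_i\Bigr\rangle+\sum_{j\in\partial y}\varepsilon_j.$$
So $v$ is tight if and only if no relation has empty boundary. The nonempty sets $J$ with $\sum_{j\in J}\delta_j=0$ are then exactly the boundaries of relations. Separation from $\Gamma_C$ means that none of them has size $1$ or $2$. ∎

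**Theorem 4.8.** *Suppose that $U\in\mathcal J_n$ has a separated decomposition $v$ of length $t$. Then $\tau(U)=t$, and every optimal decomposition of $U$ is equivalent to $v$.*

*Proof.* Write $U=R(v)C$. By Lemmas 4.7 and 4.3, the state $\psi_U=R(v)\psi_C$ has $\alpha\ne0$ at level $t$. So it has no lower level, and $\tau(U)=t$.

We prove uniqueness by induction on $t$, the case $t=0$ being trivial. Suppose that $U=R(w)C'$ with $w$ of length $t$. The pairs $(\psi_C,v)$ and $(\psi_{C'},w)$ are clean, since $\beta_0=0$. Lemma 4.5 gives an index $k$ with $v_t+w_k\in\Gamma_{C'}\cap V_n=0$ and $v_t\perp w_{k+1},\dots,w_t$.

Thus $w\sim w'v_t$ for some word $w'$. Cancelling $R_{v_t}$ gives $R(v_1\dots v_{t-1})C=R(w')C'$. The prefix $v_1\dots v_{t-1}$ is separated by Lemma 4.2, so it is equivalent to $w'$. ∎

**Running examples.** For $n=1$, the only relation of $XX$ has empty boundary, in agreement with $R_X^2$ being Clifford. The word $XZX$ has one relation, with boundary $\{2\}$, so it is tight but not separated. The criterion is thus sufficient and not necessary. For $n=2$, the four letters appearing in (1.1) form a relation with empty boundary.

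## 5. Applications to counting

### 5.1. The number of operators of given T-count

**Proposition 5.1.** *For large $n$ and all $t\ge1$, the number of normal words of length $t$ that are not separated is $O(t^44^{-n})\,M_n(t)$.*

*Proof.* For a separated word $v$, let $W(v)$ be its final Lagrangian starting from $\Gamma_I$, and put $S(v)=W(v)\cap V_n$. This space is zero for the empty word. If $va$ is separated, then
$$S(va)=(S(v)\cap a^\perp)\oplus\mathbb F_2a.$$
So $|S|$ doubles when $a\perp S(v)$, and is unchanged otherwise. For a separated word of length $i$, with prefixes $v_{<j}=v_1\dots v_{j-1}$, this gives
$$|S(v)|=1+\sum_{j=1}^i|S(v_{<j})|\;\mathbf 1\bigl(v_j\perp S(v_{<j})\bigr).$$

Let $\sigma(i)$ be the sum of $|S(v)|$ over the separated normal words of length $i$. In the $j$-th term, the prefix and the suffix surrounding $v_j$ are normal, and there are at most $4^n/|S(v_{<j})|$ choices for $v_j$. By Proposition 3.3,
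$$\sigma(i)\le M_n(i)+4^n\sum_{j=1}^iM_n(j-1)M_n(i-j)=O\bigl((i+1)\mu_n^i\bigr).$$

A normal word that is not separated factors as $v'av''$, where $v'$ is separated, of some length $i-1$, and $v'a$ is not. By Lemma 4.2, the form $\bar a$ belongs to a set of at most $i^2$ forms determined by $v'$. The map $a\mapsto\bar a$ from $V_n$ to $W(v')^*$ is linear with kernel $S(v')$. So there are at most $i^2|S(v')|$ choices for $a$. The number of such words is therefore at most
$$\sum_{i=1}^ti^2\,\sigma(i-1)\,M_n(t-i)=O(t^4\mu_n^{t-1})=O(t^44^{-n})\,M_n(t).\qquad∎$$

**Theorem 5.2.** *For $1\le t\le2^{n/2}$, we have*
$$N_n(t)=\frac{4^{nt}D_t}{t!\,2^{\binom t2}}\Bigl(1+O(t^44^{-n})\Bigr).$$
*All but a proportion $O(t^44^{-n})$ of the operators of T-count $t$ have a separated decomposition, and hence a unique optimal decomposition up to commutations.*

*Proof.* We may assume that $n$ is large. By Theorem 4.8, distinct separated normal words of length $t$ give distinct cosets of T-count $t$. By Proposition 5.1 and (2.2),
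$$\bigl(1-O(t^44^{-n})\bigr)M_n(t)\le\#\{\text{separated traces of length }t\}\le N_n(t)\le M_n(t).$$
We conclude with point 2 of Proposition 3.3. ∎

### 5.2. The growth rate

Proposition 5.1 gives no information when $n$ is fixed and $t\to\infty$. We therefore concatenate blocks of moderate length. Each block begins with $n$ fixed letters, which confine the contribution of the earlier blocks to one coset, as in Lemma 4.4.

**Theorem 5.3.** *The growth rate of $\mathcal J_n$ satisfies*
$$\lambda_n=\frac{4^n}{\xi}\Bigl(1+O(n^22^{-n/3})\Bigr).$$
*Moreover, for large $n$ and all $t\ge0$, we have $N_n(t)=(4^n/\xi)^t\exp\bigl(O(1+tn^22^{-n/3})\bigr)$.*

*Proof.* We may assume that $n$ is large. Since $N_n(t)\le M_n(t)=O(\mu_n^t)$, we have $\lambda_n\le\mu_n$. In view of (2.1), both statements follow from a lower bound on $\lambda_n$.

We work with states on $n$ qubits. Let $\mathcal X$ and $\mathcal Z$ be the Lagrangians of the Pauli operators of $X$-type and of $Z$-type, and let $x=x_1\dots x_n$ be a basis of $\mathcal X$. Call a word $v$ *admissible* if none of its letters is an $x_i$ and $xv$ is separated from $\mathcal Z$. The empty word is admissible by Lemma 4.4, and prefixes of admissible words are admissible.

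*There are many admissible words.* Let $v'$ be admissible of length $i-1$. Each form $\bar a$ comes from $2^n$ vectors $a$. By Lemma 4.2, at most $n+(n+i)^22^n$ letters $a$ make $v'a$ inadmissible. Cutting at the first such letter, we find that the number of inadmissible normal words of length $s$ is at most
$$\sum_{i=1}^sM_n(i-1)\cdot2(n+i)^22^n\cdot M_n(s-i)=O\bigl((n+s)^32^{-n}\bigr)M_n(s).$$
Take $s=\lfloor c\,2^{n/3}\rfloor$, with a small absolute constant $c>0$. Then at least half of the normal words of length $s$ are admissible.

There are at most $4^{n^2}$ Lagrangians. So there is a set $\mathcal B$ of admissible normal words of length $s$, with
$$|\mathcal B|\ge\tfrac12\,4^{-n^2}\mu_n^s,$$
such that all the words $xv$, for $v\in\mathcal B$, lead from $\mathcal Z$ to the same Lagrangian $W$. Fix a Clifford operator $C$ sending $W$ to $\mathcal Z$, and put $G_v=C\,R(xv)$. By Lemma 4.3, for $v\in\mathcal B$, the operator $G_v$ sends states of type $\mathcal Z$ at level $\ell$ to states of type $\mathcal Z$ at level $\ell+n+s$.

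*The last block can be recovered.* Let $\psi$ and $\psi'$ be of type $\mathcal Z$ at the same level. Let $v$ be admissible, and let $w$ be any word of the same length. We claim that
$$R(xv)\psi=R(xw)\psi'\quad\Longrightarrow\quad v\sim w.$$
We argue by induction on the length. Let $a$ be the last letter of $v$. Both pairs are clean, so Lemma 4.5 provides a position $k$ in $xw$, carrying a letter $b$. The vector $a+b$ lies in $\mathcal Z$ and is orthogonal to the letters in positions up to $k$. The vector $a$ is orthogonal to the later letters.

It follows that $a+b\perp\mathcal X$. This is immediate if $k\ge n$. If $k<n$, then both $a$ and $b=x_k$ are orthogonal to $x_{k+1},\dots,x_n$. Hence $a+b\in\mathcal X\cap\mathcal Z=0$. Since $a$ is not one of the $x_i$, the position $k$ lies in $w$, and $w\sim w'a$. Cancelling $R_a$ and applying the induction hypothesis proves the claim.

*Conclusion.* Consider the products of $k$ factors $G_v$ with $v\in\mathcal B$, applied to $|0\dots0\rangle$. By the claim, the resulting state determines the word of the last factor, since equivalent normal words are equal. By induction it determines all the words. So the $|\mathcal B|^k$ products are distinct.

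Each resulting state has $\alpha\ne0$ at level $k(n+s)$, so each product has T-count exactly $k(n+s)$. Thus $|\mathcal C_n|\,N_n(k(n+s))\ge|\mathcal B|^k$. Letting $k\to\infty$ gives
$$\lambda_n^{n+s}\ge\tfrac12\,4^{-n^2}\mu_n^s.$$
Since $\log\mu_n=O(n)$, we obtain $\log\lambda_n\ge\log\mu_n-O(n^2/s)$. ∎

### 5.3. A Markov chain of layers

The *first layer* of a trace is the set of letters with which it can end. This set is a clique. Removing it and repeating defines the following layers, which form the Cartier–Foata normal form read from the output of the circuit. Put
$$h(k)=\phi_k\,\xi^kF(\xi2^{-k}),\qquad P(k,k')=(1-2^{-k})^{k'}\frac{h(k')}{F(\xi2^{-k})}\qquad(k,k'\ge1).$$
These numbers are positive by Lemma 3.1. Expanding the series gives the identity $\sum_{k\ge0}\phi_ky^kF(z2^{-k})=F(z-y)$. Taking $z=\xi$, with $y=\xi$ or $y=(1-2^{-k})\xi$, shows that $h$ is a probability distribution and that $P$ is stochastic.

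Markov chains of this form describe large uniform traces [2] and braids [1] in a fixed monoid. The layers of random acyclic digraphs are studied in [13].

**Theorem 5.4.** *Let $n$ and $t$ tend to infinity with $t=o(2^{n/2})$, and let $U$ be uniform among the operators of T-count $t$. With probability tending to $1$, the optimal decompositions of $U$ form a single trace. For each fixed $j$, the sizes of its first $j$ layers converge in distribution to the first $j$ states of the Markov chain with initial law $h$ and transition matrix $P$.*

*Proof.* By the proof of Theorem 5.2, we may replace the trace of $U$ by a uniform trace of length $t$. Fix sizes $k_1,\dots,k_j\ge1$, with sum $s$.

Cliques $c_1,\dots,c_j$ are the first layers of a trace exactly when two conditions hold. First, each letter of $c_{i+1}$ is equal or non-orthogonal to some letter of $c_i$. Second, the trace is $y\,c_j\cdots c_1$, where $y$ cannot end with a letter of $\Lambda=c_j^\perp\setminus c_j$. Under the first condition, inclusion–exclusion shows that the probability of the second is
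$$\sum_{e\subseteq\Lambda,\ e\text{ a clique}}(-1)^{|e|}\,\frac{M_n(t-s-|e|)}{M_n(t)},\tag{5.1}$$
where $M_n$ vanishes at negative integers.

This probability is at most $M_n(t-s)/M_n(t)=O(4^{-ns})$. So we may discard the $o(4^{ns})$ tuples of cliques whose $s$ letters are linearly dependent. The symplectic products of a fixed number of uniform vectors are asymptotically independent fair bits. Hence the number of remaining tuples that satisfy the first condition is equivalent to
$$4^{ns}\prod_{i\le j}\phi_{k_i}\prod_{i<j}(1-2^{-k_i})^{k_{i+1}}.$$

For each of them, the number of cliques of a fixed size $l$ in $\Lambda$ is equivalent to $4^{nl}2^{-k_jl}\phi_l$. By point 3 of Proposition 3.3, the sum (5.1) is equivalent to $(\xi4^{-n})^sF(\xi2^{-k_j})$. The passage to the limit is justified because the term indexed by $e$ is $O\bigl((2\cdot4^{-n})^{s+|e|}\bigr)$, so that Lemma 3.2 controls the tail. Multiplying the two estimates gives $h(k_1)P(k_1,k_2)\cdots P(k_{j-1},k_j)$. ∎

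### 5.4. On a question of Gosset, Kliuchnikov, Mosca and Russo

The problem COUNT-T of [8] is to decide, given the exact matrix of $U\in\mathcal J_n$ and an integer $t$, whether $\tau(U)\le t$. Section 6 of [8] asks whether it can be solved in time polynomial in $2^n$ and $t$. As in that paper, we count arithmetic operations on the entries.

**Theorem 5.5.** *There is a deterministic algorithm, running in time polynomial in $2^n$ and $t$, which either returns an optimal decomposition of $U$ or reports failure. It succeeds whenever $U$ has a separated decomposition of length at most $t$. In particular, for $t\le2^{n/2}$, it succeeds on all but a proportion $O(t^44^{-n})$ of the operators of T-count $t$.*

*Proof.* Compute the $16^n$ values of $e_{\psi_U}$ and the least level $\ell$ of $\psi_U$, and fail if $\ell>t$. While $\ell>0$, do the following.

1. Compute the residues at level $\ell$, and check that $\alpha$ is the indicator of a coset $A$ of a Lagrangian $W$.
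2. Compute the set $\Delta$ of (4.4).
3. Find $a\in W\cap V_n$ such that $\delta(a)=1$ for exactly one $\delta\in\Delta$.
4. Replace $U$ by $R_a^{-1}U$, and $\ell$ by $\ell-1$.

At the end, check that the remaining operator is Clifford. Report failure if any step is impossible.

A successful run gives a decomposition whose length is the least level of $\psi_U$. It is therefore optimal.

Suppose that $U$ has a separated decomposition $v$. Then $\ell$ is the length of $v$, and $\Delta$ is the set of its coordinates. Step 3 has a solution, namely the last letter. By (4.2) and $\Gamma_C\cap V_n=0$, every solution $a$ is a letter of $v$ orthogonal to all later letters. So $v\sim v'a$, and $v'$ is a separated decomposition of $R_a^{-1}U$. The algorithm succeeds by induction. The last assertion follows from Theorem 5.2. ∎

## 6. Explicit computations

Numerically, $\xi\approx1.48808$ and $\kappa\approx1.74106$. The coefficient $d_t$ of $4^{nt}$ in Theorem 5.2 quickly approaches $\kappa\xi^{-t}$:

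| $t$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $D_t$ | 1 | 3 | 25 | 543 | 29281 |
| $d_t$ | 1 | 0.7500 | 0.5208 | 0.3535 | 0.2383 |
| $\kappa\xi^{-t}$ | 1.1700 | 0.7863 | 0.5284 | 0.3551 | 0.2386 |

For $t=2$ the count is exact. A word with two equal letters gives a Clifford operator, and a word with two distinct letters is separated. Counting ordered anticommuting pairs and unordered commuting pairs gives
$$N_n(2)=(4^n-1)(3\cdot4^{n-1}-1).$$
This agrees with $d_2=3/4$, and with the value $N_1(2)=6$ of Matsumoto and Amano.

In Theorem 5.4, the first layer has size $1$, $2$ or $3$ with limiting probabilities approximately $0.574$, $0.366$ and $0.056$.

## 7. Extensions

Our estimates are asymptotic in the number of qubits. They do not give the exact value of $\lambda_n$ for any $n\ge2$, and relations such as (1.1) must be taken into account to obtain finer terms. The exponent $1/3$ in Theorem 5.3 comes from the length of the blocks, and we do not claim that it is sharp. Similarly, we do not know whether the equivalent in Theorem 5.2 persists beyond $t=2^{n/2}$.

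Theorem 5.5 answers the question of [8] for almost all operators of T-count $o(2^{n/2})$. It says nothing about the worst case, nor about structured operators such as the Toffoli gate, whose T-count exceeds their least level.
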